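\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\introduce}[1]{\textbf{#1}}

\title{A Short Proof of the Normal Form for Surfaces in a 2-Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kastenholz and Pedron showed that a map without squeezes from a closed oriented surface to a combinatorial generalized $2$-complex is equivalent in the compression order to a cellwise covering without folds. We give a short proof which does not use the theorem of Edmonds and Skora. We cut the cells into polygons without adding vertices, minimize one integer over the homotopy class of the map, and compress once along a system of disjoint curves.
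\end{abstract}

\maketitle

\section{Introduction}
Consider a map $f\colon\Sigma\to X$ from a closed oriented surface, not necessarily connected, to a $2$-complex. It represents the class $f_*[\Sigma]\in H_2(X)$. Two measures of its complexity are
\[
  g(\Sigma)=\sum_i g(\Sigma_i)
  \quad\text{and}\quad
  \chi^-(\Sigma)=\sum_i\max\{0,-\chi(\Sigma_i)\},
\]
where the $\Sigma_i$ are the components of $\Sigma$ and $g$ denotes the genus. The main result of Kastenholz and Pedron in \cite{KP}, their Normal Form Theorem, reduces the minimization of these numbers in a homology class to the study of surfaces glued from coverings of the cells of $X$. Here the $2$-cells may be arbitrary compact connected surfaces with non-empty boundary. The purpose of this note is to give a simpler proof of that theorem.

\subsection{Results}
The Normal Form Theorem is stated as Theorem~\ref{thm:NormalForm}, once the compression order has been recalled. We derive it from the following statement about arbitrary maps.

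\begin{theorem}[Simultaneous Compression]\label{thm:Compression}
Let $f\colon\Sigma\to X$ be a map from a closed oriented surface to a combinatorial generalized $2$-complex. After a homotopy, $f$ can be compressed at finitely many disjoint annuli so that the result is homotopic to a disjoint union
\[
  f'\sqcup f''\colon\Sigma'\sqcup\Sigma''\to X,
\]
where $f'$ is a cellwise covering without folds and $f''$ is nullhomotopic on every component. Either part may be empty.
\end{theorem}

A compression preserves the homology class and increases neither $g$ nor $\chi^-$. Discarding $\Sigma''$ therefore gives the form in which the theorem is applied in \cite{KP}.

\begin{corollary}
For $f\colon\Sigma\to X$ as above, the class $f_*[\Sigma]$ is represented by a cellwise covering without folds $\Sigma'\to X$ with $g(\Sigma')\leq g(\Sigma)$ and $\chi^-(\Sigma')\leq\chi^-(\Sigma)$.
\end{corollary}

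Section~\ref{scn:Complexes} recalls generalized $2$-complexes and shows how to glue cellwise coverings from polygons. Section~\ref{scn:Reduction} finds such polygons in a given map and proves both theorems.

\subsection{Background}
Edmonds \cite{Edmonds} proved that a map of non-zero degree between closed surfaces is homotopic to a pinch followed by a branched covering, and Skora \cite{Skora} improved this result. The proof in \cite{KP} applies its relative version over each $2$-cell. To meet the hypotheses, it decomposes $X$ into three kinds of blocks, minimizes a lexicographic folding degree, and compares covering degrees on the boundary with geometric degrees. Afterwards it moves the branch points out of the $2$-cells and normalizes the map over the remaining blocks. We need none of these steps. Our tools are the classification of surfaces and transversality to a point.

Most of the ideas we use are classical. Tiles and bands are the pictures of Rourke \cite{Rourke}, see also \cite[VII.2]{BRS}. Pairing boundary edges by means of arcs in a surface is familiar from the work of Culler \cite{Culler}, and cancelling two mirror-image cells is the basic reduction of van Kampen diagrams, which Ol'shanskii \cite{Olshanskii} studied on closed surfaces. Marchand \cite[Section~4]{Marchand} uses transversality to obtain a standard form for surfaces in the context of stable commutator length.

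Two recent lines of work come closest to ours. For maps between closed surfaces, Ryabichev gave short transversality proofs of the theorem of Edmonds \cite{RyabichevMaximal} and, in an argument he credits to Akhmet'ev with improvements by Melikhov and himself, of Kneser's inequality \cite{RyabichevShort}. Our Lemma~\ref{lem:NoFolds} is the analogue for $2$-complexes of the cancellation step in those proofs. For ordinary $2$-complexes, Hoda and Munro \cite[Appendix]{HM} prove that every embedding of a closed orientable surface group is induced by a combinatorial map which is locally injective away from the vertices. They first construct a diagram on the closed surface and then reduce it. As stated, these results do not cover Theorem~\ref{thm:NormalForm}.

Two observations make the present proof short. First, every cell can be cut into a polygon \emph{without creating a vertex}. Since a map without folds can only branch over vertices, the covering property over the original cells is then automatic. This replaces the theorem of Edmonds and Skora. Second, we rule out folds \emph{before} we compress or glue anything, while the polygons are still disjoint disks in $\Sigma$. Two of them joined by a band always form an embedded disk. So there is no hole in a diagram to be sewn up, and no case distinction for cells which share further edges or vertices.

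\subsection{Compression Order}
We follow the terminology of \cite{KP}. Maps from surfaces are considered up to homotopy and orientation-preserving homeomorphism of the domain.

\begin{definition}[Compression]
Suppose that $S^1\times D^1\subset\Sigma$ is an embedded annulus and that the restriction of $f$ to it has been extended over $D^2\times D^1$. The corresponding \introduce{compression} replaces the annulus by the two disks $D^2\times\partial D^1$, which are mapped by the extension.
\end{definition}

A map lies below another one in the \introduce{compression order} if it arises from it by finitely many moves of three types: (I) compression at an annulus whose core is essential in the surface, (II) compression at an annulus whose core bounds a disk, and (III) the inverse of (II). Two maps are \introduce{equivalent} if each lies below the other. In particular, moves (II) and (III) preserve the equivalence class.

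\begin{definition}[Squeeze]
A map $f\colon\Sigma\to X$ \introduce{admits a squeeze} if it is nullhomotopic on some essential simple closed curve or on some sphere component of $\Sigma$.\footnote{In \cite{KP} the second condition is phrased for $\Sigma=S^2$. It has to be read componentwise, since otherwise two spheres mapping to a one-point complex would contradict Theorem~\ref{thm:NormalForm}.}
\end{definition}

\begin{theorem}[Normal Form, Kastenholz--Pedron]\label{thm:NormalForm}
If a map from a closed oriented surface to a combinatorial generalized $2$-complex admits no squeezes, then its equivalence class in the compression order contains a cellwise covering without folds.
\end{theorem}

\section{Generalized 2-Complexes}\label{scn:Complexes}
In this section we describe cellwise coverings without folds in terms of polygons. We begin with the remaining definitions from \cite{KP}.

\begin{definition}[Combinatorial Generalized 2-Complex]
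A \introduce{generalized $2$-complex} $X$ is built from a graph $X^{(1)}$ with vertex set $X^{(0)}$ by attaching, for every $2$-cell $x$, a compact connected surface $M_x$ along its non-empty boundary. The surfaces $M_x$ need not be orientable. The complex is \introduce{combinatorial} if every boundary circle is either sent to a vertex, or is divided by finitely many preimages of vertices into open arcs, each of which is sent diffeomorphically onto an open edge.
\end{definition}

\begin{definition}[Cellwise Covering]
A map $\Sigma\to X$ is a \introduce{cellwise covering} if $\Sigma$ has the structure of a generalized $2$-complex in which the preimage of each open cell of $X$ is a (possibly empty) union of open cells of the same dimension, and the map is a covering over that cell. It is \introduce{without folds} if moreover every open $1$-cell of $\Sigma$ has a neighborhood on which it is injective.
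\end{definition}

From now on $X$ is a combinatorial generalized $2$-complex. The image of a closed surface lies in a finite subcomplex, so we may assume that $X$ is finite.

\subsection{Cutting Cells into Polygons}
On each of the $k$ boundary circles of $M_x$, mark one point which is sent to a vertex. By the classification of surfaces \cite[Chapter~1]{Massey}, $M_x$ is the quotient of a polygon $P_x$ with boundary word
\[
  w\,d_1\,(c_2d_2c_2^{-1})\cdots(c_kd_kc_k^{-1}),
  \qquad
  w=[a_1,b_1]\cdots[a_h,b_h]
  \quad\text{or}\quad
  w=a_1^2\cdots a_h^2,
\]
in such a way that the $d_i$ become the boundary circles and the vertices of the polygon become the marked points. We call the images of the $a_i$, $b_i$ and $c_i$ \introduce{cutting arcs}. Adding all cutting arcs to $X^{(1)}$ gives a graph $\Gamma\subset X$ whose vertex set is still $X^{(0)}$. The space $X$ is obtained by attaching the disks $P_x$ to $\Gamma$. We identify each $P_x$ with the unit disk and write $\phi_x\colon P_x\to X$ for its characteristic map.

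\begin{definition}[Side, Corner, Tile]
The \introduce{sides} of $P_x$ are the components of $\phi_x^{-1}(\Gamma\setminus X^{(0)})$, and its \introduce{corners} are the components of $\phi_x^{-1}(X^{(0)})$. A \introduce{tile} is a copy of some $P_x$ together with an orientation.
\end{definition}

Each side is mapped homeomorphically onto an open edge of $\Gamma$, and exactly two sides lie over each cutting arc. Since gluing maps may be constant, a corner can be a point, an arc, or all of $\partial P_x$.

\subsection{Gluing Polygons to Surfaces}
\begin{definition}[Matching, Fold]
A \introduce{matching} on a finite set of tiles is a partition of their sides into pairs, such that the two sides in a pair lie over the same edge of $\Gamma$ and their boundary orientations traverse it in opposite directions. A pair is a \introduce{fold} if it consists of two copies of the same side of the same $P_x$.
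\end{definition}

Given a matching, collapse each corner of each tile to a point. This turns the tile into a polygon, or into a sphere if it has no sides. Then glue the closures of matched sides, compatibly with their maps to $\Gamma$. The result is a closed oriented surface $\Sigma'$, and the $\phi_x$ induce the \introduce{glued map} $f'\colon\Sigma'\to X$.

\begin{lemma}[Gluing]\label{lem:Gluing}
The glued map of a matching without folds is a cellwise covering without folds, with respect to the original cells of $X$.
\end{lemma}
\begin{proof}
Fix a $2$-cell $x$, and suppose that $m$ of the tiles are copies of $P_x$. Let $s$ and $s'$ be the two sides over a cutting arc of $M_x$. As there are no folds, the $m$ copies of $s$ are matched bijectively with the $m$ copies of $s'$. Carrying out only these gluings, for all cutting arcs and without collapsing corners, gives a space $\widetilde M_x$ with a map to $M_x$.

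This map is an $m$-fold covering. That is clear away from the endpoints of the cutting arcs. Such an endpoint lies on $\partial M_x$, so the cutting arcs divide a half-disk around it into a row of sectors. The $m$ copies of each sector are glued bijectively to the $m$ copies of the next one. Because the row does not close up to a cycle, they form $m$ disjoint half-disks.

The preimage $f'^{-1}(X^{(1)})$ is a finite graph with vertex set $f'^{-1}(X^{(0)})$, and its open edges are mapped homeomorphically onto open $1$-cells. The surface $\Sigma'$ is obtained by attaching the components of all $\widetilde M_x$ to this graph along their boundaries. With this cell structure, $f'$ is a cellwise covering.

Finally, the sectors $\{tz\mid z\in s,\ 0<t<1\}$ over the various sides $s$ of the $P_x$ are embedded disjointly in $X\setminus\Gamma$. An open edge of $\Sigma'$ has a neighborhood consisting of the edge and two such sectors. These belong to different sides because there are no folds, so $f'$ is injective on this neighborhood.
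\end{proof}

The following example shows why the cutting must not create vertices.

\begin{example}[Sphere]
Let $X=\mathbb C\cup\{\infty\}$ have the single vertex $\infty$ and a single $2$-cell. If we add the vertex $0$ and the edge $[0,\infty]$, then $z\mapsto z^2$ becomes a cellwise covering without folds. It is not a covering over the original $2$-cell.
\end{example}

\section{Reduction to Cellwise Coverings}\label{scn:Reduction}
In this section we extract a matching without folds from a map, and then compare the map with the glued map.

We use transversality in the following form (see \cite[Chapters~2 and~3]{Hirsch}). Let $u$ be a map from a compact smooth surface to a complex which is an open interval or an open disk near a point $p$. After a small homotopy supported near $u^{-1}(p)$, the map is smooth near the preimage of $p$, and $p$ is a regular value both of $u$ and of its restriction to the boundary. If the restriction had this property already, the homotopy can be taken relative to the boundary. Over a small closed ball around $p$ the new map is a trivial bundle.

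We also need one explicit map. If a space is obtained by attaching unit disks to a graph, its \introduce{expansion} $\rho_\varepsilon$, for $0<\varepsilon\leq1$, is the self-map which fixes the graph and is given on each disk by
\[
  \rho_\varepsilon(z)=\frac{z}{\max\{\varepsilon,|z|\}}.
\]
It is homotopic to $\rho_1$, which is the identity.

\subsection{Tiles and Bands}
\begin{definition}[Tiled Map]
A map $f\colon\Sigma\to X$ is \introduce{tiled} if there are finitely many disjoint closed disks in $\Sigma$, each identified with some $P_x$ so that $f$ restricts to $\phi_x$, such that $f$ sends the complement $S$ of their interiors to $\Gamma$. We regard these disks, oriented by $\Sigma$, as tiles.
\end{definition}

\begin{lemma}\label{lem:Tiled}
Every map $f\colon\Sigma\to X$ is homotopic to a tiled map.
\end{lemma}
\begin{proof}
Make the center of every $P_x$ a regular value. For small $\varepsilon$, the preimage of $\{|z|\leq\varepsilon\}\subset P_x$ consists of finitely many disjoint disks, each mapped homeomorphically. Then $\rho_\varepsilon\circ f$ is tiled.
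\end{proof}

Let $f$ be tiled. Over the open edges of $\Gamma$, the map $f|_{\partial S}$ is a local homeomorphism, and we choose a smooth structure on $S$ in which it is a local diffeomorphism near the preimages of their midpoints. After a homotopy of $f|_S\colon S\to\Gamma$ relative to $\partial S$, all these midpoints are regular values. Every open edge $e$ then contains a closed interval $J_e$ such that
\[
  (f|_S)^{-1}(J_e)\cong L_e\times J_e,
\]
where $L_e$ is a compact $1$-manifold, $f$ is the projection to $J_e$, and $\partial L_e\times J_e$ is the part lying in $\partial S$. We call a component of $L_e\times J_e$ a \introduce{band} or a \introduce{ring}, according to whether it comes from an arc or a circle of $L_e$.

Every side $s$ of a tile over $e$ contains exactly one segment $J_s$ over $J_e$, and this segment is an end of exactly one band. So the bands pair off the sides of the tiles. The boundary orientation of a band runs through its two ends in opposite directions of $J_e$. Hence the pairing is a matching, which we call the \introduce{band matching}.

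\begin{lemma}[Minimal Maps Have No Folds]\label{lem:NoFolds}
If $f$ has the least number of tiles among the tiled maps in its homotopy class, then its band matching has no folds.
\end{lemma}
\begin{proof}
Suppose that a band $B$ joins two copies of the same side $s$ of $P_x$. A tile contains at most one copy of $s$, so they lie in different tiles $D$ and $D'$. Hence $E=D\cup B\cup D'$ is an embedded disk which meets no other tile.

Define $u\colon E\to P_x$ by the given identifications on $D$ and $D'$, and by $(\phi_x|_s)^{-1}\circ f$ on $B$. Then $f|_E=\phi_x\circ u$, and $u(\partial E)$ lies in the arc $A=\partial P_x\setminus\mathring J_s$. The disk $P_x$ strongly deformation retracts onto $A$, and $\phi_x(A)\subset\Gamma$. Therefore $f|_E$ is homotopic relative to $\partial E$ to a map into $\Gamma$. This gives a tiled map with two fewer tiles, a contradiction.
\end{proof}

\subsection{Compressing to the Glued Map}
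\begin{proof}[Proof of Theorem~\ref{thm:Compression}]
By Lemma~\ref{lem:Tiled} we may assume that $f$ is tiled, with as few tiles as possible. Choose bands and rings as above, and let $f'\colon\Sigma'\to X$ be the glued map of the band matching. By Lemmas~\ref{lem:NoFolds} and~\ref{lem:Gluing}, it is a cellwise covering without folds.

Let $N\subset\Sigma$ be the union of the tiles and bands, and let $V$ be the closure of the complement of $N$ and the rings. Then $f$ maps the subsurface $V$ into
\[
  T=\Gamma\setminus\bigcup_e\mathring J_e .
\]
The components of $T$ are stars around the vertices, so they are contractible. Thus we can compress at a collar in $V$ of each component of $\partial V$, using extensions with values in $T$. This separates $N$, the rings and $V$ from each other, and caps off their boundary circles by disks mapping to $T$. The rings become spheres mapping to the graph $\Gamma$, and $V$ becomes a closed surface mapping to $T$. The map is nullhomotopic on all these components, and we take their union as $\Sigma''$.

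It remains to identify the capped-off surface $N$ with $\Sigma'$. The latter is obtained by attaching the tiles to the graph $f'^{-1}(\Gamma)$, so it has an expansion $\rho=\rho_{1/2}$. Let $N'\subset\Sigma'$ be the union, over all tiles and all their sides $s$, of the disks $\{|z|\leq\frac12\}$ and the rectangles $\{tz\mid z\in J_s,\ \frac12\leq t\leq1\}$. On each of these disks, $f'\circ\rho$ is given by $z\mapsto\phi_x(2z)$. The two rectangles at a pair of matched sides form a band on which $f'\circ\rho$ is the projection to $J_e$. So $N'$ and $N$ are assembled from the same disks and bands in the same way, and there is an orientation-preserving homeomorphism $N'\cong N$ which carries $f'\circ\rho$ to $f$.

The rest of a tile of $\Sigma'$ consists of one piece for each corner, and $f'\circ\rho$ sends these pieces to $T$. The pieces at a vertex of $\Sigma'$ fit together to a disk around that vertex. Hence $(\Sigma',f'\circ\rho)$ also arises from $(N,f|_N)$ by capping off with disks mapping to $T$. Any two such cappings are homotopic, because the components of $T$ are contractible. Since $f'\circ\rho$ is homotopic to $f'$, the theorem follows.
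\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NormalForm}]
Let $f\colon\Sigma\to X$ admit no squeezes. We can treat the components of $\Sigma$ separately, so assume that $\Sigma$ is connected, and carry out the construction above.

The cores of the annuli have nullhomotopic images, hence they bound disks in $\Sigma$. Compressing at one such annulus changes the map on a disk and splits off a sphere, and the other cores still bound disks afterwards. So all the compressions are of type (II), and $f$ is equivalent to $f'\sqcup f''$. Moreover, $\Sigma'\sqcup\Sigma''$ consists of spheres and one copy of $\Sigma$, on which the map arises from $f$ by homotopies and changes on disks.

If $\Sigma$ is not a sphere, it contains an essential simple closed curve. The image of this curve is essential and remains so under changes on disks, so the copy of $\Sigma$ belongs to $\Sigma'$. If $\Sigma$ is a sphere, then $f$ is not nullhomotopic, so it cannot be homotoped into the graph $\Gamma$ and there is at least one tile. In both cases $\Sigma'$ is non-empty, and $\Sigma''$ consists of nullhomotopic spheres which map to the same path component of $X$ as $\Sigma'$.

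Now homotope $f'$ to be constant on a small disk, and compress at an annulus in this disk using the constant extension. This move of type (II) adds a constant sphere and does not change the rest. Repeating it produces $f'\sqcup f''$ from $f'$, up to homotopy. Hence $f$ is equivalent to $f'$.
\end{proof}

As an application we record what the proof says about the surface $\Sigma$ itself. For $\pi_1$-injective maps to ordinary $2$-complexes, the first assertion is the result of Hoda and Munro mentioned in the introduction.

\begin{corollary}
Let $\Sigma$ be connected and of positive genus, and suppose that $f\colon\Sigma\to X$ admits no squeezes. Then some cellwise covering without folds $\Sigma\to X$ induces the same homomorphism of fundamental groups as $f$, up to conjugation. If $\pi_2(X)=0$, it is homotopic to $f$.
\end{corollary}
\begin{proof}
Restrict $f'$ to the copy of $\Sigma$ in $\Sigma'$. Changing a map on a disk, relative to its boundary, does not affect the induced homomorphism. If $\pi_2(X)=0$, it does not affect the homotopy class either.
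\end{proof}

\end{document}
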